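# Metric gluing in Liouville quantum gravity: a removability criterion and the critical case

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hughes and Miller proved that, for $\gamma\in(0,2)$, a $\gamma$-Liouville quantum gravity (LQG) wedge cut by an independent $\mathrm{SLE}_{\gamma^2}(\rho_1;\rho_2)$ is the metric gluing of the pieces. We prove the gluing identity for every $\gamma\in(0,2]$ and every $\kappa\in(0,4]$, with no relation between the two parameters. This includes the critical welding $\gamma=2$, $\kappa=4$. It follows from a deterministic Euclidean criterion for removability with respect to the LQG metric. The criterion also holds for the boundary of every simply connected Hölder domain.

## 1. Introduction

### 1.1 Previous results

Let $D_h$ be the $\gamma$-LQG metric of a field $h$, and let $D_h(\cdot,\cdot;U)$ be its internal metric on $U$. Cut the surface along a curve $\eta$ and glue the pieces back as metric spaces. The glued metric sees only paths that cross $\eta$ finitely often, so it could be larger than $D_h$.

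Gwynne and Miller [GM1] proved that the two metrics agree for $\gamma=\sqrt{8/3}$ and $\mathrm{SLE}_{8/3}$-type curves. Hughes and Miller [HM] extended this to $\gamma\in(0,2)$ and $\kappa=\gamma^2$. To my knowledge this remains the strongest result. Bhatia [Bh] has proved an analogue for the directed landscape.

Both LQG proofs use the fact that the pieces are quantum wedges, which forces $\kappa=\gamma^2$. The proof in [HM] also uses Hölder continuity of the metric and of the SLE uniformizing map. These fail at $\gamma=2$ and $\kappa=4$ respectively [DG2, KMS1]. Hughes and Miller point out that metric gluing lacks a criterion like the Hölder domain condition of Jones and Smirnov [JS] for conformal removability.

### 1.2 New results

Call a random distribution $h$ on a domain $O$ *of GFF type* if every point lies in a disc $V\Subset O$ such that the law of $h|_V$ is absolutely continuous with respect to that of $(h^0+f)|_V$. Here $h^0$ is a whole-plane Gaussian free field (GFF) and $f$ is a random continuous function, which may depend on $h^0$. This class contains the zero-boundary and free-boundary GFFs, critical quantum wedges, and the wedges and beads considered in [HM].

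**Theorem 1.** *Let $\gamma\in(0,2]$, $\kappa\in(0,4]$ and $\rho_1,\rho_2>-2$. Let $h$ be of GFF type on $\mathbb H$, and let $\eta$ be an independent $\mathrm{SLE}_\kappa(\rho_1;\rho_2)$ from $0$ to $\infty$ with force points $0^\pm$. Almost surely:*

1. *For every component $U$ of $\mathbb H\setminus\eta$, the metric $D_h(\cdot,\cdot;U)$ extends continuously to a metric $d_U$ on $\overline U\cap\mathbb H$.*
2. *$(\mathbb H,D_h)$ is the metric gluing of these spaces. That is, for all $z,w\in\mathbb H$,*
$$D_h(z,w)=\inf\sum_{j=1}^n d_{U_j}(z_{j-1},z_j),\tag{1}$$
*where the infimum is over finite sequences with $z_0=z$, $z_n=w$ and $z_{j-1},z_j\in\overline{U_j}\cap\mathbb H$.*

For the wedges of [HM] and $\kappa=\gamma^2<4$, (1) is their gluing identity. For $\gamma=2$ and $\kappa=4$, Holden and Powell [HP] showed that $\mathrm{SLE}_4$ on a suitable critical wedge is the interface of a conformal welding of two independent wedges by quantum length. Theorem 1 says that this welding is also a metric gluing.

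The theorem concerns the open half-plane, including all points of the interface in it. I do not prove continuity of the metrics at $\mathbb R$. Where that is known, as in [HM], (1) extends to those boundary points by taking limits.

We now state the general criterion. Let $d$ be a length metric on $O$ inducing the Euclidean topology, and let $K\subset O$ be relatively closed and nowhere dense. A path is *$K$-finite* if it lies in $K$ at only finitely many times. Let $d^K(z,w)$ be the infimum of the $d$-lengths of $K$-finite paths from $z$ to $w$. We call $K$ *removable for $d$* if $d^K=d$ on $O\setminus K$.

For compact $K\neq\emptyset$ and $\varepsilon\in(0,1)$, the subhyperbolic length of a path $\sigma$ is
$$L_\varepsilon(\sigma)=\int_\sigma \operatorname{dist}(z,K)^{\varepsilon-1}\,|dz|.$$
For a compact connected set $\Gamma$, let $\operatorname{fill}(\Gamma)$ be the complement of the unbounded component of $\mathbb C\setminus\Gamma$.

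**Definition.** A compact set $K$ is *tame* if there is $p\in(0,2)$ with the following property. For every $\varepsilon\in(0,1)$ and all sufficiently small $r$, there are at most $r^{-p}$ compact connected sets $\Gamma_i$ such that:

- **(T1)** the sets $\operatorname{fill}(\Gamma_i)$ cover $K$;
- **(T2)** any two distinct points of $\Gamma_i$ are joined by a $K$-finite path $\sigma$ with $\operatorname{diam}\sigma\le r$ and $L_\varepsilon(\sigma)\le1$.

A relatively closed $K\subset O$ is *locally tame* if each of its points has a neighbourhood $V$ such that $K\cap V$ is contained in a tame set.

**Theorem 2.** *Let $\gamma\in(0,2]$ and let $h$ be of GFF type on $O$. If $K$ is independent of $h$ and a.s. locally tame, then $K$ is a.s. removable for $D_h$.*

**Theorem 3.** *Let $\Omega$ be the image of the unit disc under a Hölder continuous conformal map. Then $\partial\Omega$ is tame, so Theorem 2 applies to it. If $\partial\Omega$ is a Jordan curve and both its sides are Hölder domains (for example, a quasicircle), then both conclusions of Theorem 1 hold for $\partial\Omega$ and any field of GFF type on $\mathbb C$.*

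The criterion also covers sets that are not conformally removable, such as the Sierpiński gasket [N]. Take for $\Gamma_i$ the boundaries of its $3^n$ triangles of level $n$. Two points of one edge are joined through the adjacent hole by two segments at angle $\pi/6$ to the edge, with $L_\varepsilon=O(2^{-n\varepsilon})$. Points of different edges are joined via the common vertex.

### 1.3 Method

As in [GM1, HM], we replace pieces of a geodesic by detours. Ours follow chains of Whitney squares, as in [JS, KMS2].

The main new observation concerns monotonicity. The cost of a detour in a disc is increasing in the field there, whereas the event that the geodesic visits the disc is decreasing. The FKG inequality then bounds the expected cost by the time the geodesic spends near the disc, up to a small power of the radius. By translation invariance, that time is on average proportional to the area of the disc.

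For $\kappa=4$ we also need a substitute for Hölder continuity of the uniformizing map. It is proved in Section 6.

## 2. Preliminaries

Let $Q=2/\gamma+\gamma/2\ge2$, and let $\xi=\gamma/d_\gamma\in(0,1]$ be the usual exponent of the metric. Write $h_r(x)$ for circle averages. Constants $C,c>0$ may change from line to line. We use three known facts, valid for all $\gamma\in(0,2]$.

**(F1)** [GM3, DG1, DG2] For a whole-plane GFF plus a continuous function, $D_h$ is a.s. a length metric inducing the Euclidean topology. For open $V$, the metric $D_h(\cdot,\cdot;V)$ is determined by $h|_V$. Adding a continuous function $f$ to $h$ multiplies the length element by $e^{\xi f}$ (Weyl scaling). For fixed $r>0$ and $x$, a.s.
$$D_h(r\cdot+x,\,r\cdot+x)=D_{h(r\cdot+x)+Q\log r}.$$
By locality, this also defines the length metric $D_h$ on $O$ for fields of GFF type.

**(F2)** [MQ, Thm 1.2], [P, Prop. 1.12], [DG3, §2] For a whole-plane GFF, a.s. any two points are joined by a geodesic. For two fixed points the geodesic is a.s. unique.

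**(F3)** [DFGPS, Prop. 3.1], [P, Prop. 1.8] Normalize a whole-plane GFF to have average zero on a fixed circle. The distance across a fixed round annulus has finite moments of all positive and negative orders. The distance around it (the infimal length of a loop separating its boundary circles) has all positive moments.

**Lemma 4.** *Let $d$, $O$, $K$ be as in the definition of removability.*

*(a) If $K$ is removable, so is every relatively closed $K'\subset K$.*

*(b) If $K$ is removable, $V\subset O$ is a domain and $f$ is continuous on $V$, then $K\cap V$ is removable for the Weyl-scaled metric $e^f\cdot d(\cdot,\cdot;V)$.*

*(c) If $O$ is covered by subdomains $V$ such that $K\cap V$ is removable for $d(\cdot,\cdot;V)$, then $K$ is removable.*

*Proof.* (a) We have $d^{K'}\le d^K=d$ on the dense set $O\setminus K$. Near any point of $O\setminus K'$, almost minimal paths avoid $K'$, so $d^{K'}=d$ there. Apply the triangle inequality.

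(b), (c) Take a rectifiable path $P$ with endpoints off $K$, and cut it into pieces of small length. Move the cut points slightly so that they avoid $K$. This changes the sum of consecutive distances arbitrarily little.

Short paths starting near the compact set $P$ have uniformly small Euclidean diameter. So in (b) such paths stay in $V$, and $f$ is nearly constant on each. In (c), consecutive cut points lie in a common $V$, and their internal distance there equals their $d$-distance. In either case, joining consecutive cut points by almost minimal $K$-finite paths gives a path at most slightly longer than $P$. ∎

Let $g$ be a zero-boundary GFF on a disc $B$. Call a measurable function $\Phi$ of $g$ *increasing* if $\Phi(g+f)\ge\Phi(g)$ a.s. for each nonnegative $f\in C_c^\infty(B)$. Define *decreasing* in the same way.

An FKG inequality for the LQG metric appears in [GM2]. We need one without continuity assumptions, and use the standard semigroup argument (compare [HePi]).

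**Lemma 5.** *If $\Phi\ge0$ is increasing and $\Psi\ge0$ is decreasing, then $\mathbb E[\Phi\Psi]\le\mathbb E[\Phi]\,\mathbb E[\Psi]$.*

*Proof.* By truncation, assume both are bounded. Let $H=H_0^1(B)$ be the Cameron–Martin space, $T_t$ the Ornstein–Uhlenbeck semigroup and $\nabla$ the Malliavin derivative. Expanding in Wiener chaos gives
$$\operatorname{Cov}(\Phi,\Psi)=2\int_0^\infty\mathbb E\langle\nabla T_t\Phi,\nabla T_t\Psi\rangle_H\,dt.$$
By Mehler's formula, $T_t$ preserves monotonicity. Hence $u=\nabla T_t\Phi$ and $v=\nabla T_t\Psi$ a.s. satisfy
$$\langle u,f\rangle_H\ge0\ge\langle v,f\rangle_H$$
for a countable dense set of nonnegative $f\in H$, and so for all of them. Taking $f=u^-=\max(-u,0)$ gives $-\|u^-\|_H^2\ge0$, so $u\ge0$. Taking $f=u$ then gives $\langle u,v\rangle_H\le0$. ∎

## 3. Whitney nets

In Sections 3 and 4, until the last paragraph, $h$ is a whole-plane GFF, $D=D_h$, and $K$ is a deterministic tame set with exponent $p$.

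A *Whitney square* is a maximal closed dyadic square $W$, of side $\ell=\ell(W)$ and centre $c_W$, such that $\operatorname{dist}(W,K)\ge100\ell$. These squares form a locally finite cover of $\mathbb C\setminus K$. By maximality,
$$100\ell\le\operatorname{dist}(\cdot,K)\le203\ell\quad\text{on }W.$$
So the sides of touching squares differ by a factor of at most $2$.

For small $r$, $K$ is covered by $r^{-p}$ sets of diameter at most $r$. Hence $K$ has zero area, and
$$\#\{W:\ell(W)=\ell\}\le C\ell^{-p}\qquad(\ell\le1).\tag{2}$$
If $L_\varepsilon(\sigma)\le1$, we also have
$$\#\{W:\ell(W)=\ell,\ W\cap\sigma\ne\emptyset\}\le C\ell^{-\varepsilon}\qquad(\ell\le1).\tag{3}$$
To see this, pick $y_W\in W\cap\sigma$ for each such square. The discs $B(y_W,\ell)$ have bounded overlap. If one of them contains $\sigma$, the count is bounded. Otherwise each contributes at least $\ell^\varepsilon/204$ to $L_\varepsilon(\sigma)$.

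Define
$$Y_W=D\big(\text{around }\{\ell<|z-c_W|<2\ell\}\big)+D\big(\text{across }\{\ell<|z-c_W|<10\ell\}\big).$$
Choose a loop $\pi_W$ around the first annulus and a crossing of the second, of total length at most $2Y_W$. Their union $N_W$ is connected and disjoint from $K$. Also $W\subset\operatorname{fill}(\pi_W)\subset B(c_W,2\ell)$. For a path $\sigma$, put
$$Y(\sigma)=\sum_{W\cap\sigma\ne\emptyset}Y_W.$$

**Lemma 6.** *If $W$ and $W'$ touch, then $N_W\cap N_{W'}\ne\emptyset$. If $\sigma$ is $K$-finite, then any two points of $(\sigma\cap K)\cup\bigcup_{W\cap\sigma\ne\emptyset}N_W$ are at $D^K$-distance at most $2Y(\sigma)$.*

*Proof.* The two filled loops intersect, and a boundary point of their intersection lies on one of the loops. So we may assume that $\pi_W$ meets $\operatorname{fill}(\pi_{W'})$. The latter set has diameter at most $8\ell(W)$, while $N_W$ is connected and has diameter at least $9\ell(W)$. Thus $N_W$ meets $\pi_{W'}$.

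For the second claim, assume $Y(\sigma)<\infty$. The squares meeting one excursion of $\sigma$ away from $K$ form a connected family. If the excursion ends at $a\in K$, this family contains a chain of distinct, successively touching squares $W_1,W_2,\dots$ converging to $a$. Following their nets from $N_{W_m}$ onwards gives a path that meets $K$ only at its endpoint $a$. Its length is at most $2\sum_{k\ge m}Y_{W_k}$, which tends to $0$ as $m\to\infty$.

So each of the finitely many excursion endpoints in $K$ can be linked to a net of that excursion at arbitrarily small cost. With these links, the squares meeting $\sigma$ and the points of $\sigma\cap K$ form a connected graph. A simple path in this graph uses each net at most once, which gives the bound. ∎

Set $q=2/\xi\ge2$. Suppose that $B(c_W,11\ell)\subset B(x,\varrho)$ and $h_\varrho(x)=0$. By (F1),
$$Y_W=\ell^{\xi Q}e^{\xi h_{11\ell}(c_W)}\,Y,$$
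where $Y$ has a fixed law and is determined by $(h-h_{11\ell}(c_W))|_{B(c_W,11\ell)}$. This field is independent of $h_{11\ell}(c_W)$, because the logarithmic potentials of both circles are constant on the smaller disc. The variable $h_{11\ell}(c_W)$ is centred Gaussian with variance $\log(\varrho/(11\ell))$. By (F3),
$$\mathbb E[Y_W^q]\le C\varrho^2\ell^{2Q-2}\le C\varrho^{2Q}(\ell/\varrho)^2.\tag{4}$$

## 4. Proof of Theorem 2

Fix $\varepsilon>0$ so small that, with $\beta=2\varepsilon/(2-p)$,
$$\varepsilon<\xi(2-p)/2,\qquad \varepsilon+\beta<2-p.\tag{5}$$
For $x\in K$ and small $r$, define
$$X_{x,r}=\sum_{\ell\text{ dyadic}}\ell^{-\varepsilon}\max\{Y_W:\ell(W)=\ell,\ W\cap\overline B(x,2r)\ne\emptyset\},$$
where an empty maximum is $0$. All squares that occur have $\ell\le r/50$ and $B(c_W,11\ell)\subset B(x,3r)$. For $z\ne w$, define
$$\Psi_{x,r}(z,w)=\frac{\mathbf 1\{\text{some geodesic from $z$ to $w$ meets }\overline B(x,4r)\}}{D(z,w)}.$$
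The product $X_{x,r}\Psi_{x,r}$ does not depend on the additive constant of $h$.

### 4.1 The expected cost of one detour

**Lemma 7.** *Fix $v\ne0$ and a compact set $\Lambda$ such that $\Lambda$ and $\Lambda+v$ avoid $K$. Uniformly in $x\in K$ and small $r$,*
$$\int_\Lambda\mathbb E\big[X_{x,r}\Psi_{x,r}(z,z+v)\big]\,dz\le Cr^{2-\varepsilon-\beta}.$$

*Proof.* Drop the subscripts, put $B=B(x,4r)$, and normalize by $h_{4r}(x)=0$. By the Markov property, $h=g+\mathfrak h$, where $g$ is a zero-boundary GFF on $B$, and $\mathfrak h$ is independent of $g$ and harmonic in $B$.

Let $\mathfrak h^+$ and $\mathfrak h^-$ be the supremum and infimum of $\mathfrak h$ on $B(x,3r)$. Their laws do not depend on $x$ or $r$, and they have Gaussian tails by the Borell–TIS inequality. Put $M=r^{\xi Q}e^{\xi\mathfrak h^+}$.

*Step 1: the conditional mean of $X$.* For the squares occurring in $X$, Weyl scaling gives
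$$e^{\xi\mathfrak h^-}Y_W(g)\le Y_W(h)\le e^{\xi\mathfrak h^+}Y_W(g).$$
The left inequality, independence and (4) give $\mathbb E[(r^{-\xi Q}Y_W(g))^q]\le C(\ell/r)^2$.

By (2), at most $C\min\{(r/\ell)^2,\ell^{-p}\}$ squares of side $\ell$ occur. Bound each maximum by $(\sum_W Y_W^q)^{1/q}$. The right inequality and Jensen's inequality then give
$$\mathbb E[X\mid\mathfrak h]\le CM\sum_{\ell\le r}\ell^{-\varepsilon}\min\{1,\ell^{2-p}r^{-2}\}^{\xi/2}\le CMr^{-\beta}.\tag{6}$$
For the last step, split the sum at $\ell=r^{2/(2-p)}$. By (5), both parts are geometric sums dominated by that scale.

*Step 2: decoupling.* Given $\mathfrak h$, the variable $X$ is increasing in $g$, and $1/D(z,w)$ is decreasing. We check that the indicator in $\Psi$ is decreasing too.

Let $f\ge0$ be supported in $B$, and suppose that a $D_{h+f}$-geodesic $P'$ from $z$ to $w$ meets $\overline B$. If some $D_h$-geodesic avoids $\overline B$, then $D_{h+f}(z,w)=D_h(z,w)$, and so $P'$ is also a $D_h$-geodesic. In either case some $D_h$-geodesic meets $\overline B$.

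Apply Lemma 5 conditionally on $\mathfrak h$, and then (6):
$$\mathbb E[X\Psi]\le\mathbb E\big[\mathbb E[X\mid\mathfrak h]\,\mathbb E[\Psi\mid\mathfrak h]\big]\le Cr^{-\beta}\,\mathbb E[M\Psi].\tag{7}$$

*Step 3: averaging.* Let $m_z$ be the $D$-length measure on the a.s. unique geodesic from $z$ to $z+v$, normalized to have mass $1$. For small $r$, both endpoints lie outside $B(x,5r)$. If the geodesic meets $\overline B$, it crosses $B(x,5r)\setminus\overline B$. Hence
$$M\Psi\le Z\,m_z(B(x,5r)),\qquad Z=\frac{M}{D(\partial B,\partial B(x,5r))}.$$
The law of $Z$ does not depend on $x$ or $r$, and $Z$ has all positive moments by (F3). Splitting according to whether $Z\le r^{-\varepsilon}$ gives
$$\mathbb E[M\Psi]\le r^{-\varepsilon}\,\mathbb E[m_z(B(x,5r))]+Cr^2.\tag{8}$$
The measure $m_z$ does not depend on the additive constant, and the law of $h$ modulo constants is translation invariant. Therefore
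$$\int_{\mathbb C}\mathbb E[m_z(B(x,5r))]\,dz=\mathbb E\int_{\mathbb C}m_0(B(x-z,5r))\,dz=25\pi r^2.$$
Combining this with (7) and (8) proves the lemma. ∎

### 4.2 Surgery on a geodesic

Take sets $\Gamma_i$ as in (T1)–(T2), and put $F_i=\operatorname{fill}(\Gamma_i)$. Pass to a minimal subcover of $K$ and choose $x_i\in F_i\cap K$. Each path given by (T2) for $\Gamma_i$ lies in $\overline B(x_i,2r)$. By (3), it satisfies
$$Y(\sigma)\le CX_{x_i,r}.\tag{9}$$

If $F_i$ meets $F_j$, then $\Gamma_i$ meets $\Gamma_j$. Indeed, by considering a boundary point of $F_i\cap F_j$, we may assume that $\Gamma_i$ meets $F_j$. If $\Gamma_i$ missed $\Gamma_j$, connectedness would give $\Gamma_i\subset F_j$. Then $F_i\subset F_j$, contrary to minimality.

We claim that, if $z\ne w$ are at distance more than $5r$ from $K$, then
$$\frac{D^K(z,w)}{D(z,w)}\le1+C\sum_iX_{x_i,r}\Psi_{x_i,r}(z,w).\tag{10}$$

Let $P$ be a geodesic from $z$ to $w$. Call the components of $\bigcup_{i:F_i\cap P\ne\emptyset}F_i$ *clusters*. For one cluster, let $a$ and $b$ be the first and last points of $P$ in it. They lie on its boundary, and hence on its sets $\Gamma_i$.

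Suppose $a\ne b$. Since intersecting sets $F_i$ have intersecting sets $\Gamma_i$, we can join $a$ to $b$ by a concatenation $\sigma$ of paths from (T2), using each index of the cluster at most once.

If $a\notin K$, choose a Whitney square $W\ni a$. The geodesic starts and ends outside $\operatorname{fill}(\pi_W)$. So its maximal segment in that set through $a$ has both ends on $\pi_W$. This segment avoids $K$, and it has length at most $2Y_W$ because $P$ is a geodesic. Thus $D^K(a,N_W)\le2Y_W$. The same argument applies to $b$. Lemma 6 and (9) now give
$$D^K(a,b)\le6Y(\sigma)\le C\sum_{i\text{ in the cluster}}X_{x_i,r}.$$

Follow $P$ until it first meets a cluster, take a detour to the last point of $P$ in that cluster, and repeat. The clusters are finitely many disjoint compact sets, and each is used at most once. The retained segments of $P$ avoid $K$ except possibly at their endpoints. This proves (10).

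### 4.3 Conclusion

By Lemma 7, the sum in (10) with $w=z+v$ has expected integral over $\Lambda$ at most $Cr^{2-p-\varepsilon-\beta}$. By (5), this tends to $0$. Fatou's lemma along $r=2^{-k}$ and Fubini's theorem show that a.s. $D^K(z,w)=D(z,w)$ for Lebesgue-a.e. $(z,w)$. Since $D^K=D$ near each point off $K$, the triangle inequality extends this to all $z,w\notin K$. So a deterministic tame set is a.s. removable for the whole-plane GFF.

Now let $h$ and $K$ be as in Theorem 2. Removability asks for almost minimal $K$-finite paths between rational points. This is an analytic, hence universally measurable, condition on $(K,D_h)$, so we may condition on $K$. Cover $O$ by countably many discs $V$ as in the definition of GFF type, each with $K\cap V$ contained in a tame set. By Lemma 4(a) and (b), locality and absolute continuity, $K\cap V$ is a.s. removable for $D_h(\cdot,\cdot;V)$. Lemma 4(c) finishes the proof. ∎

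## 5. Regular charts

Let $J\subset\mathbb R$ be a compact interval and $R=J\times(0,\tau]$. A *chart* is a map $\varphi$ that is continuous on $\overline R$ and has the following property: for each $\zeta=x+iy\in R$, it is defined and conformal on $B(\zeta,y)$, and the image of this disc avoids $\varphi(J)$.

Put $\lambda(\zeta)=y|\varphi'(\zeta)|$. By Koebe's theorems, $\operatorname{dist}(\varphi(\zeta),\varphi(J))\ge\lambda(\zeta)/4$, and $\lambda$ takes comparable values at points of $R$ at bounded hyperbolic distance. The chart is *regular* if:

- **(R1)** $\displaystyle\iint_R\lambda^p\,\frac{dx\,dy}{y^2}<\infty$ for some $p\in(0,2)$;
- **(R2)** $\displaystyle\sup_{x\in J}\int_0^\tau\lambda(x+iy)^\theta\,\frac{dy}y<\infty$ for every $\theta>0$.

For a dyadic interval $I$ with midpoint $x_I$, write $z_I=x_I+i|I|$ and $\lambda_I=\lambda(z_I)$. Condition (R1) gives $\sum_I\lambda_I^p<\infty$, summed over $I\subset J$ with $|I|\le\tau$. In particular, $\lambda\to0$ uniformly as $y\to0$.

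Consider two points of $\overline R$ whose heights and horizontal separation are at most $t\le\tau$. Join them by going up to height $t$, across, and down. Call the image $\sigma$ of this path an *arch*. Suppose that $\lambda\le s\le1$ along the path. For $0<\theta<b\le1$, (R2) bounds $\int\lambda^b\,|d\zeta|/y$ along it by $Cs^{b-\theta}$. Taking $b=1$ and $b=\varepsilon$, with $K=\varphi(J)$, we get
$$\operatorname{diam}\sigma\le C_\theta s^{1-\theta},\qquad L_\varepsilon(\sigma)\le C_\varepsilon s^{\varepsilon/2}.\tag{11}$$

**Lemma 8.** *For a regular chart, $\varphi(J)$ is tame.*

*Proof.* For small $s$, cut $J$ at the endpoints of all $I$ with $\lambda_I\ge s$. Also cut at finitely many fixed points so that the pieces have length at most $\tau$. This gives at most $Cs^{-p}$ closed intervals $J_i$.

Let $x\in J_i$ and $0<y\le|J_i|$. There is a dyadic $I\subset J_i$ within distance $y$ of $x$ with $y/4<|I|\le y/2$. It has an endpoint in the interior of $J_i$, so $\lambda_I<s$. Hence $\lambda\le Cs$ on $J_i\times(0,|J_i|]$.

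Any two points of $\Gamma_i=\varphi(J_i)$ are therefore joined by an arch satisfying (11), which meets $\varphi(J)$ only at its endpoints. Fix $\theta\in(0,1/2)$ and $p'$ with $p/(1-2\theta)<p'<2$, and take $s=r^{1/(1-2\theta)}$. For small $r$, this gives (T1) and (T2) with at most $r^{-p'}$ sets. ∎

Let $\eta$ be relatively closed in $O$, and let $U$ be a component of $O\setminus\eta$. Call $U$ *regular at* $a\in\partial U\cap O$ if there are a disc $V\subset O$ containing $a$ and a regular chart, injective on $\overline R$, such that
$$U\cap V=\varphi(R)\cap V,\qquad\eta\cap V=\varphi(J)\cap V.$$

**Proposition 9.** *Let $\eta$ be deterministic. Suppose that every point of $\eta$ lies on the boundary of a component of $O\setminus\eta$, and that every component is regular at each of its boundary points in $O$. Then both conclusions of Theorem 1 hold on $O$, for every $\gamma\in(0,2]$ and every field of GFF type.*

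*Proof.* Fix $U,V,\varphi$ as above, and let $K=\varphi(J)$. By Lemma 8, $K$ is tame, say with exponent $p$. Put $b=(2-p)/(2q)$. For a whole-plane GFF normalized on a large circle, (2) and (4) give
$$\mathbb E\sum_{\ell(W)\le1}\big(\ell(W)^{-b}Y_W\big)^q\le C\sum_{\ell\le1}\ell^{2-p-bq}<\infty.$$
So a.s. $Y_W\le C\ell(W)^b$, with $C$ random. After shrinking $V$, Weyl scaling and absolute continuity transfer this bound to $h$, for squares with $B(c_W,11\ell(W))\subset V$. Countably many such discs $V$ cover $\partial U\cap O$.

Let $a\in\partial U\cap V$ be arbitrary, and let $u,v\in U$ tend to $a$. We show that $D_h(u,v;U)\to0$.

Since $\varphi$ is a homeomorphism on $\overline R$, the preimages of $u$ and $v$ tend to a single point of $J$. By (11), $u$ and $v$ are joined by an arch $\sigma$ that avoids $K$, shrinks to $a$, and has $L_{b/2}(\sigma)\le1$. By (3), $Y(\sigma)\le C\sum_\ell\ell^{b/2}$, where the largest side $\ell$ in the sum tends to $0$. So $Y(\sigma)\to0$.

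By the first part of Lemma 6, the nets along $\sigma$ join the loops of the squares containing $u$ and $v$ at cost at most $2Y(\sigma)$. To join $u$ to its loop, follow an almost minimal path from $u$ to $a$ until it hits that loop. This costs at most $2D_h(u,a)$, which tends to $0$. Do the same for $v$. The resulting path starts in $U$ and stays in $V\setminus K$, so it lies in $U$. Thus $D_h(u,v;U)\to0$.

By the Cauchy criterion, the internal metric extends continuously to a function $d_U$ on $(\overline U\cap O)^2$. It is a metric because $d_U\ge D_h$.

Let $D^{\rm gl}$ be the right side of (1). Splitting an $\eta$-finite path into excursions shows that $D_h\le D^{\rm gl}\le D_h^\eta$. The set $\eta$ is locally tame, so Theorem 2 gives $D^{\rm gl}=D_h$ off $\eta$. Finally, any $z\in\eta$ is a limit of points $z_n$ of a single component $U$, and $D^{\rm gl}(z,z_n)\le d_U(z,z_n)\to0$. Hence equality holds everywhere. ∎

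**Proof of Theorem 3.** Let $f:\mathbb D\to\Omega$ be conformal and $\alpha$-Hölder. Take $\varphi(\zeta)=f(e^{i\zeta})$, $J=[0,2\pi]$ and $\tau$ small. This is a chart, and
$$\lambda(\zeta)\asymp\operatorname{dist}(\varphi(\zeta),\partial\Omega)\le Cy^\alpha,$$
which gives (R2). By a change of variables,
$$\iint_R\lambda^p\,\frac{dx\,dy}{y^2}=\iint_R\lambda^{p-2}|\varphi'|^2\,dx\,dy\le C\int_{\varphi(R)}\operatorname{dist}(z,\partial\Omega)^{p-2}\,d^2z.\tag{12}$$
The boundary of a Hölder domain has upper Minkowski dimension less than $2$ [KR]. So (12) is finite for $p$ close to $2$, and Lemma 8 shows that $\partial\Omega$ is tame. In the Jordan case, restrict such charts to short intervals on either side and apply Proposition 9. ∎

## 6. SLE has regular charts

### 6.1 An estimate for the free-boundary field

Let $\hat h$ be a free-boundary GFF on $\mathbb H$, with jointly continuous semicircle averages $\hat h_r(x)$ and $\hat h_1(0)=0$. Fix a smooth radial probability density supported in $B(0,1/2)$. Let $\psi_I$ be its rescaled translate supported in $B(z_I,|I|/2)$. Put
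$$V_I=2\log(1/|I|)-(\hat h,\psi_I).$$
These variables behave like a critical branching random walk. The next lemma is an analogue of the boundedness of discounted tree sums studied in [AHS].

**Lemma 10.** *Almost surely, for every $\theta>0$,*
$$\sup_{x\in[0,1)}\ \sum_{I\ni x}e^{-\theta V_I}<\infty,$$
*where $I$ ranges over half-open dyadic subintervals of $[0,1)$.*

*Proof.* Put
$$S_n(x)=2n\log2-\hat h_{2^{-n}}(x)+\hat h_1(x).$$
For fixed $x$, this is a Gaussian random walk whose steps have mean and variance $2\log2$. Let $\mathbb P^{x,n}$ be the probability measure with density $2^ne^{-S_n(x)}$. Under it, $(S_k(x))_{k\le n}$ is a centred Gaussian walk. If events $E_I$ and $E(x)$ satisfy $E_I\subset E(x)$ for all $x\in I$, then
$$\sum_{|I|=2^{-n}}\mathbb P(E_I)\le\int_0^1\mathbb E^{x,n}\big[e^{S_n(x)};E(x)\big]\,dx.\tag{13}$$

For $|I|=2^{-n}$, let $\Delta_I=\sup_{x\in I}|S_n(x)-V_I|$. Then
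$$\Delta_I\le\sup_{x\in I}|\hat h_{|I|}(x)-(\hat h,\psi_I)|+\sup_{x\in[0,1]}|\hat h_1(x)|.$$
Both terms have laws that do not depend on $I$, with Gaussian tails by Borell–TIS.

Passing to $\mathbb P^{x,n}$ shifts the field, modulo a constant, by the function
$$z\mapsto2\log\max(|z-x|,1)-2\log\max(|z-x|,2^{-n}).$$
This function is $2^{n+1}$-Lipschitz, and its averages on unit semicircles are uniformly bounded. So both terms change by $O(1)$. Uniformly in $n$ and $x\in I$,
$$\mathbb P^{x,n}(\Delta_I\ge u)\le Ce^{-cu^2}\qquad(u\ge0).\tag{14}$$

We also use the ballot estimate: for $A,m\ge1$,
$$\mathbb P^{x,n}\big(S_k\ge-A\text{ for }k<n,\ S_n+A\le m\big)\le CAm^2(n+1)^{-3/2}.\tag{15}$$
The usual form [AS, Lemma A.1] also requires $S_n\ge-A$. Applying it at time $n-1$, conditionally on the last step, gives (15).

Fix $A\ge1$, and call $I$ *good* if $2\Delta_I\le V_I+A$. For every $x\in I$:

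- if $I$ is good, then $0\le S_n(x)+A\le\frac32(V_I+A)$;
- if $I$ is not good, then $S_n(x)+A<3\Delta_I$.

Apply (13) to the event that $I$ is not good but all its strict ancestors are. Split according to $j-1\le3\Delta_I<j$, and use Hölder's inequality with (14) and (15). This gives
$$\mathbb P(\text{some $I$ is not good})\le C\sum_{n\ge0}\sum_{j\ge1}e^{j-A}\big(Aj^2(n+1)^{-3/2}\big)^{3/4}e^{-cj^2}\le CAe^{-A}.$$
So a.s. there is an integer $A$ for which all intervals are good.

Fix $A$ again. For an integer $m\ge1$, call $I$ *low* if $V_I+A\le m$. Suppose that all intervals are good and some nested chain contains $m^4$ low intervals. Let $I$, of length $2^{-n}$, be the last of these. For every $x\in I$, the walk $S_k(x)+A$ stays nonnegative up to time $n$, ends in $[0,2m]$, and visits $[0,2m]$ at least $m^4$ times.

From any point of $[0,2m]$, a centred walk becomes negative within $m^2$ steps with probability at least $c$. By the strong Markov property, it makes $m^4$ such visits before becoming negative with probability at most $Ce^{-cm^2}$. By (13), (15) and Hölder's inequality, the event we supposed has probability at most
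$$C\sum_{n\ge0}e^{2m}\big(Am^2(n+1)^{-3/2}\big)^{3/4}e^{-cm^2}.$$
This is summable in $m$.

By Borel–Cantelli, a.s. there are $A$ and $C$ such that $V_I+A\ge0$ for all $I$, and for each $m\ge1$ every nested chain has at most $Cm^4$ intervals with $V_I+A\le m$. The sum in the lemma is then at most $C\sum_m m^4e^{-\theta(m-1-A)}$. ∎

By translation invariance, the lemma holds on every interval $[k,k+1)$. Its conclusion does not depend on the additive constant of $\hat h$.

### 6.2 Ordinary SLE

Let $\eta$ be an $\mathrm{SLE}_\kappa$ with $\kappa\le4$, and fix $t>0$. Let $f_t:\mathbb H\to\mathbb H\setminus\eta(0,t]$ be the centred inverse Loewner map, so that $f_t(0)=\eta(t)$. It extends continuously to $\overline{\mathbb H}$. There are $x_-<0<x_+$ such that it maps each of $(x_-,0)$ and $(0,x_+)$ homeomorphically onto $\eta(0,t)$.

**Proposition 11.** *Almost surely, $f_t$ is a regular chart on $R=J\times(0,1]$ for every compact interval $J\subset(x_-,0)\cup(0,x_+)$.*

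*Proof.* Write $f=f_t$. The set $f(\overline R)$ is compact in $\mathbb H$. Locally uniformly in $z\in\mathbb H$, we have $\mathbb P(\operatorname{dist}(z,\eta)\le s)\le Cs^{1-\kappa/8}$ [Be]. So $\operatorname{dist}(\cdot,\eta)^{p-2}$ is a.s. locally integrable for $p\in(1+\kappa/8,2)$. The change of variables in (12) gives (R1).

For $\kappa<4$, $f$ is a.s. Hölder continuous on bounded sets [RS, Thm 5.2], which gives (R2).

Let $\kappa=4$. We control $f'$ through a coupling with the GFF, an idea also used in [KMS1]. Let $h'$ be an independent free-boundary GFF with $h'_1(0)=0$. The map $f$ has the law of the centred reverse Loewner map at time $t$. Sheffield's theorem [S, Thm 1.2] therefore says that
$$\hat h=h'\circ f+2\log|f'|+\log|f|-\log|\cdot|$$
is a free-boundary GFF modulo constants.

Condition on $f$. It suffices to treat intervals $J$ with rational endpoints. Consider the sufficiently short dyadic intervals $I$ that meet $J$. The three logarithms above are harmonic, and the last two are bounded near $J$. Hence
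$$V_I=2\log(1/\lambda_I)-(h'\circ f,\psi_I)+O(1).\tag{16}$$

Koebe's distortion theorem gives $|f(\zeta)-f(\zeta')|\ge c|f'(z_I)||\zeta-\zeta'|$ on the support of $\psi_I$. On compact subsets of $\mathbb H$, the covariance of $h'$ is at most $-\log|z-w|+C$. So, given $f$, the variable $(h'\circ f,\psi_I)$ is centred Gaussian with variance at most $\log(1/\lambda_I)+C$. For small $\lambda_I$, it follows that
$$\mathbb P\big((h'\circ f,\psi_I)<-3\log(1/\lambda_I)\,\big|\,f\big)\le\lambda_I^2.$$
By (R1) on a slightly larger interval, $\sum_I\lambda_I^2<\infty$. Borel–Cantelli and (16) give $V_I\le5\log(1/\lambda_I)+C$, with $C$ random. That is, $\lambda_I\le Ce^{-V_I/5}$. Therefore, for $x\in J$,
$$\int_0^1\lambda(x+iy)^\theta\,\frac{dy}y\le C+C\sum_{I\ni x,\ |I|\le1}e^{-\theta V_I/5}.$$
Lemma 10 now gives (R2). ∎

### 6.3 Proof of Theorem 1

We check the hypotheses of Proposition 9 almost surely, and then condition on $\eta$.

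First let $\rho_1=\rho_2=0$. The curve is simple and transient [RS]. Given $a=\eta(u)\in\mathbb H$, take an integer $t>u$. Near $a$, the curve agrees with $\eta(0,t)$. Restrict $f_t$ to small rectangles at the two preimages of $a$. By Proposition 11 these are regular charts. They are injective on the closed rectangles, and they parametrize the two sides of $\eta$ near $a$.

For general $\rho_1,\rho_2>-2$, the curve is again continuous, simple and transient [MS]. Its driving function differs from the images of both force points whenever the tip is in $\mathbb H$. For rational $s>0$ and an integer $k\ge1$, let $T_{s,k}$ be the first time $t\ge s$ at which one of these images is within $1/k$ of the driving function, capped at $s+k$.

By Girsanov's theorem, given $\eta[0,s]$, the law of $f_s^{-1}(\eta|_{[s,T_{s,k}]})$ is absolutely continuous with respect to that of a stopped $\mathrm{SLE}_\kappa$. This curve therefore has regular charts on both sides of each interior point. Composition with $f_s$ preserves regularity, because $|f_s'|$ is bounded above and below on compact subsets of $\mathbb H$.

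Every $a\in\eta\cap\mathbb H$ lies in some $\eta(s,T_{s,k})$, and $\eta$ agrees with that arc near $a$. The two local sides of $\eta$ at $a$ belong to different components of $\mathbb H\setminus\eta$, since the excursion of $\eta$ through $a$ is a crosscut of $\mathbb H$. So $a$ lies on the boundary of exactly two components, and both are regular at $a$. Proposition 9 completes the proof. ∎

## 7. A conditional consequence for non-simple SLE

This section is not used above. Consider the following condition on a compact set $K$ of upper Minkowski dimension less than $2$.

> $(*)$ For arbitrarily small $a>0$ there is $M$ with the following property. For all large $n$ and all $z\in K$, there are $k\in[(1-a^2)n,n]$ and a loop of diameter at most $M2^{-k}$ surrounding $B(z,2^{-n})$. The loop is made of at most $2M$ hyperbolic geodesic rays. Each ray starts at a point $z_j$ of a simply connected domain $U_j\subset\mathbb C\setminus K$ of diameter at most $M2^{-k}$, and its points $y$ satisfy
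> $$\operatorname{dist}_{\rm hyp}(z_j,y)\le M\big(2^k\operatorname{dist}(y,\partial U_j)\big)^{-a}.$$

**Proposition 12.** *Condition $(*)$ implies that $K$ is tame.*

*Proof.* Fix $d<p<2$ with $d$ larger than the dimension of $K$. Given $\varepsilon$, choose $a<\varepsilon$ with $d/(1-a^2)<p$.

Parametrize a ray by hyperbolic length $t$, and let $\delta(t)$ be its distance to $\partial U_j$. Then $|dz|\asymp\delta(t)\,dt$ and $\delta(t)\le C2^{-k}\min(1,t^{-1/a})$. The distance to $K$ is at least $\delta(t)$, so the loop has $L_\varepsilon\le C2^{-k\varepsilon}$.

Given small $r$, take the least $n$ with $M2^{-(1-a^2)n}\le r$. Cover $K$ by at most $2^{nd}\le r^{-p}$ discs $B(z,2^{-n})$ with $z\in K$, and take their loops as the sets $\Gamma_i$. ∎

Let $\mathcal K$ be the set of $\kappa\in(4,8)$ for which the adjacency graph of the complementary components of $\mathrm{SLE}_\kappa$ is a.s. connected. It contains an interval $(4,\kappa_0)$ [GP]. For $\kappa\in(4,8)\setminus\mathcal K$, removability fails with positive probability, since some pairs of points are then joined by no $\eta$-finite path.

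Condition $(*)$ is modelled on the hypotheses of [KMS3, Thm 2.14], which that paper verifies for $\kappa\in\mathcal K$. I have not rederived $(*)$ from their proof, so I state the consequence conditionally. If compact subsets of $\eta\cap\mathbb H$ a.s. satisfy $(*)$ for $\kappa\in\mathcal K$, then for every $\gamma\in(0,2]$ and $\kappa\in(4,8)$, an independent $\mathrm{SLE}_\kappa$ is a.s. removable for $D_h$ exactly when $\kappa\in\mathcal K$.
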